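\documentclass[12pt]{amsart}
\usepackage{a4,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\C{\mathbb C}\def\P{\mathbb P}
\def\cO{\mathcal O}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cT{\mathcal T}
\def\fm{\mathfrak m}\def\fp{\mathfrak p}
\def\wl#1{\overline{#1}}\def\vp{\varphi}\def\ve{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Simple parametrisations and simple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reduced curve singularity with simple parametrisation
is simple, in any embedding dimension and over any algebraically closed
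field of characteristic different from two. Over the complex numbers
this is one implication of a conjecture of Stevens. Such a curve stays
simple when curve and map are deformed together. The other implication
fails as stated, and we prove a corrected form: the parametrisation is
simple if and only if all partial normalisations of the curve are simple.
The proof rests on a semicontinuity theorem for the Hilbert function.
We also extend Stevens' classification to every characteristic.
In characteristic two exactly two types of curves have a simple
parametrisation without being simple.
\end{abstract}

\maketitle

\section*{Introduction}
A curve singularity can be deformed through its equations or through its
parametrisation. In either case it is called simple if only finitely
many singularities appear nearby. Neither deformation problem contains
the other. A flat deformation can merge two branches, and a deformation
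of the parametrisation can pull two branches apart.

Simple map germs with a fixed number of branches were classified by
Bruce and Gaffney \cite{BG}, Gibson and Hobbs \cite{GH}, Arnold
\cite{Ar}, and Kolgushkin and Sadykov \cite{KS}. For irreducible curves
in positive characteristic, or of modality one, see \cite{Ng,GMP} and
the references there. Zhitomirskii \cite{Zh} introduced the more
restrictive notion used here, in which neighbours may have any number
of branches. Stevens \cite{St} determined all complex parametrisations
which are simple in this sense. They are the deformations of the wedges
$A_k\vee L_n^n$, $D_k\vee L_n^n$ and $E_k\vee L_n^n$ of a simple plane
curve with $n$ coordinate axes, and 34 sporadic curves. In dimension three
his list agrees with the simple curves of Giusti \cite{Gi} and
Fr\"uhbis-Kr\"uger \cite{FK}, and he conjectured that the two notions of
simpleness always agree. In higher embedding dimension he showed that
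the sporadic curves are simple. Using \cite{BuG,Gr} he also treated the
curves with $r$ branches and $\delta-r+1\le1$, and the Gorenstein curves
with $\delta-r+1=2$. The rest of the infinite series was left open.

We show that all curves in Stevens' list are simple. They are simple
even for a deformation problem which contains both of the above: one
deforms a birational map from a reduced curve, together with its source.
The reason is a general fact, independent of any classification.
If a curve deforms in this wide sense into $d$ lines in $n$-space, then
its parametrisation deforms into $d+e$ smooth branches with general
tangents in $(n+e)$-space, for some $e\ge0$.

We express this in terms of the Hilbert function $h$ of the valuations
on the branches. The quantity which is semicontinuous is built from the
weight function $2h(D)-|D|$ of \'Agoston and N\'emethi \cite{AN}. Hof and
N\'emethi \cite{HN} characterise finite Cohen--Macaulay type by the
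minimum of this function. For us it is essential to use only its values
on \emph{even} divisors, and the main step is a rounding argument which
restores evenness after specialisation.

The Hilbert function also gives a numerical criterion for simpleness of
the parametrisation, and a new proof of the classification which works
in every characteristic. The list becomes shorter in characteristics
two and three. In characteristic two the curves $T_8$ and $W_9$ have a
simple parametrisation but are not simple, so the hypothesis on the
characteristic in our main theorem is necessary.

The converse implication in Stevens' conjecture is false: the curves
$T_8\vee L_n^n$ with $n\ge1$ are simple over $\C$, and their
parametrisations are not. It becomes true if one requires all partial
normalisations to be simple. We do not classify all simple curves.

Sections 1 and 2 contain definitions and notation. The results are
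stated in Section 3 and the list is in Section 4. Section 5 carries out
the classification, Section 6 proves semicontinuity, and Section 7
draws the conclusions for simple curves.

\section{Basic concepts}
\subsection{Curves and their Hilbert functions}
Let $k$ be an algebraically closed field of characteristic $p\ge0$.
A curve singularity $C$ is given by a reduced complete Noetherian local
$k$-algebra $(A,\fm)$ of dimension one with residue field $k$. Its
normalisation is $\wl A=\prod_{i=1}^r k[[t_i]]$, with closed points
$q_1,\dots,q_r$, and $\delta=\dim\wl A/A$. A \emph{partial normalisation}
of $C$ is a local factor of a ring between $A$ and $\wl A$. This
includes $C$ itself.

Divisors $D=\sum d_iq_i=(d_1,\dots,d_r)$ are always effective. We write
$|D|$ for the degree and $\cO(-D)\subset\wl A$ for the ideal of $D$.
The \emph{Hilbert function} is
\[
h(D)=\dim A/(A\cap\cO(-D))\;.
\]
The pair $(r,h)$, up to renumbering the branches, is the \emph{type} of
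$C$. Define $M=(m_1,\dots,m_r)$ by $\fm\wl A=\cO(-M)$, so that $m=|M|$
is the multiplicity. A divisor $D>0$ satisfies $D\le M$ if and only if
$h(D)=1$. The conductor $c=(c_1,\dots,c_r)$ is the smallest divisor
with $\cO(-c)\subset A$. We have
\begin{equation}\label{hd}
h(D)\ge|D|-\delta,\quad\text{with equality if and only if }D\ge c\;.
\end{equation}
So the type determines $M$, $c$ and $\delta$. It also determines
whether $C$ is Gorenstein, as this is equivalent to $|c|=2\delta$.

\subsection{Three deformation problems}
\begin{defn}
A \emph{family} is a diagram $\cY\xrightarrow{\vp}\cX\to S$ of
$k$-schemes of finite type with the following properties. The map
$\cY\to S$ is flat, with reduced curves as geometric fibres. The map
$\vp$ is finite and surjective, and maps each geometric fibre
birationally onto its image. We speak of a \emph{family of curves} if
$\vp$ is an isomorphism, and of a \emph{family of parametrisations} if
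$\cY\to S$ is smooth.
\end{defn}

For a geometric point $\xi$ of $\cX$ let $C_\xi$ be the singularity at
$\xi$ of the reduced fibre of $\cX\to S$.

\begin{defn}
The curve $C$ is \emph{strongly simple} if in every family each closed
point $\xi_0$ with $C_{\xi_0}\cong C$ has a Zariski neighbourhood whose
closed points give only finitely many isomorphism classes $C_\xi$.
If this holds for families of curves, $C$ is \emph{simple}. If it holds
for families of parametrisations, $C$ has a \emph{simple parametrisation}.
\end{defn}

As in \cite{St}, the dimension of the target is not restricted. For
$k=\C$ our results also hold with the analytic definitions of \cite{St}.
Indeed, versal deformations are algebraic, by \cite{El} for curves and by
finite determinacy for parametrisations, and formally isomorphic curves
are analytically isomorphic. In the other direction, the families which
we use to disprove simpleness have infinitely many isomorphism classes
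in every classical neighbourhood.

\subsection{Adjacencies}
Let $R=k[[s]]$ and let $K$ be an algebraic closure of $k((s))$. We say
that $C$ \emph{deforms into} a curve singularity $C'$ over $K$ if there
are a family and a morphism $\sigma\colon\Spec R\to\cX$ which gives $C$
at the closed point and $C'$ at the geometric generic point.

\begin{lemma}\label{reduce}
Let $\cT$ be a set of types, each of which is realised by only finitely
many curve singularities over $k$. If every $C'$ into which $C$ deforms
has its type in $\cT$, then $C$ is strongly simple. The corresponding
statements hold for families of curves and of parametrisations.
\end{lemma}
\begin{proof}
We claim that the type of $C_\xi$ takes finitely many values on $\cX$,
each on a constructible set. By Noetherian induction it suffices to show
that it is constant on a dense open part of any irreducible closed
$V\subset\cX$. Over the geometric generic point of $V$, take the
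normalisation of the fibre, the points $q_i$ and local parameters $t_i$.
These data spread out over a variety $V'$ dominating $V$. Choose a divisor
$G\ge c+M$ at the generic point. The numbers $h(D)$ with $D\le2G$ are
ranks of matrices of functions on $V'$, so they are constant after
shrinking $V'$. In particular $h(2G)-h(G)=|G|$ everywhere. By Nakayama's
lemma $\cO(-G)\subset A$ everywhere, so these numbers determine $h$.
This proves the claim.

If $\xi_0$ were in the closure of the set where the type is not in
$\cT$, a curve through $\xi_0$ would give a deformation of $C$ into a
singularity with type outside $\cT$. So a neighbourhood of $\xi_0$
contains only types from $\cT$, and finitely many of them.
\end{proof}

\section{Notations}
\subsection{The invariant $\kappa$}
For $0<D\le M$ put
\[
\kappa(D)=|D|+1-h(2D)=\dim\cO(-D)/(\fm+\cO(-2D))\;.
\]
If $D$ is the sum of the points on $d$ smooth branches, whose tangents
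span a space of dimension $n$, then $\kappa(D)=d-n$.

Let $\Omega(D)$ be the space of differential forms on the normalisation
with poles bounded by $D$, and let $\Res$ be the sum of the residues.
For $D\le D'$ the pairing $\Res(f\eta)$ makes $\Omega(D')/\Omega(D)$ dual
to $\cO(-D)/\cO(-D')$. We say that $\eta$ \emph{kills} $f$ if
$\Res(f\eta)=0$. Thus $\kappa(D)$ is the dimension of the space of forms
in $\Omega(2D)/\Omega(D)$ which kill $\fm$.

\subsection{Curves with $\kappa(M)\le1$}\label{forms}
Fix $x\in\fm$ with divisor $M$. The $k[[x]]$-module $\cO(-M)/\fm$ has
length $l=\delta-m+1$, and its minimal number of generators is $\kappa(M)$.
So $\kappa(M)=0$ means that $A=k+\cO(-M)$.

Let $\kappa(M)=1$. Then the module and its dual are cyclic. Hence the
forms killing $\fm$ have, modulo $\Omega(M)$, a basis
$\eta_1,\dots,\eta_l$ with $x\eta_{j+1}=\eta_j$ and
$\eta_1\in\Omega(2M)$. The image of $\fm$ in $\cO(-M)/\cO(-2M)$ is the
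hyperplane killed by $\eta_1$. Let $P=(P_1,\dots,P_r)\le M$ be the
smallest divisor with $\eta_1\in\Omega(M+P)$. Then
$\eta_j\in\Omega(jM+P)$, with exactly this pole order at the points of $P$.
As $\Res(x\eta_1)=0$, we have $|P|\ge2$. If $l=1$, then $c=M+P$.

\begin{lemma}\label{Ptwo}
If $\kappa(M)=1$ and $l\ge2$, then $|P|=2$.
\end{lemma}
\begin{proof}
The bilinear form $\Res(fg\eta_2)$ on $\cO(-M)/\cO(-M-P)$ is
non-degenerate. The image of $\fm$ is an isotropic hyperplane, so
$|P|-1\le|P|/2$.
\end{proof}

Counting the forms in $\Omega(2D)$ which kill $\fm$ gives, whenever
$\kappa(M)\le1$,
\begin{equation}\label{kappa}
\kappa(D)=\sum_i\min(d_i,m_i-d_i)+\iota(D)\;.
\end{equation}
Here $\iota(D)=1$ if $\kappa(M)=1$ and $2d_i\ge m_i+P_i$ for all $i$ with
$P_i>0$, and $\iota(D)=0$ otherwise. In particular, for $\kappa(M)=1$,
\begin{equation}\label{drop}
\kappa(M-q_i)\ge2\iff P_i\le m_i-2\;.
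\end{equation}

\subsection{Wedges and contractions}
The wedge $C_1\vee C_2$ has the ring $k+(\fm_1\times\fm_2)$, and $L_n^n$
is the wedge of $n$ smooth branches. Suppose that the branches of $C$
are divided into a non-empty curve $Z$ and a curve $\Lambda\cong L_n^n$.
The ideal $I\subset A$ of $\Lambda$ embeds in $\cO_Z$ as the ideal of
the finite scheme $W=Z\cap\Lambda$. We call the curve with ring
$A'=k+I$ a \emph{contraction} of $C$. We allow $n=0$, with $I=\fm$.
As $\fm$ maps onto the radical of the normalisation of $\Lambda$, we have
$\delta(A')=\delta(C)-n$.

\begin{lemma}\label{glue}
Given $n$ and $W\subset Z$ with $\cO_W\cong k[t]/(t^w)$, there are only
finitely many possibilities for $C$.
\end{lemma}
\begin{proof}
We have $A=\cO_Z\times_{\cO_W}\cO_\Lambda$. So it suffices to classify the
surjections $\cO_\Lambda\to k[t]/(t^w)$ up to automorphisms of $\Lambda$.
Let $w\ge2$. One of the coordinates $z_j$ of $\Lambda$ maps to a generator
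of the maximal ideal, and we may assume $z_1\mapsto t$. From $z_1z_j=0$
we get $z_j\mapsto a_jt^{w-1}$ for $j>1$, and we can scale $a_j$ to $0$ or $1$.
\end{proof}

\section{Main results}
\begin{theorem}\label{main}
For $p\ne2$ the following are equivalent.
\begin{enumerate}
\item[(a)] The parametrisation of $C$ is simple.
\item[(b)] The curve $C$ is strongly simple.
\item[(c)] Every partial normalisation of $C$ is simple.
\end{enumerate}
In particular, every curve with simple parametrisation is simple.

For $p=2$ the equivalence holds for all curves except those of type
$T_8$ or $W_9$ in Table~\ref{list}. These have a simple parametrisation
but are not simple.
\end{theorem}

The curves in question are recognised by their Hilbert function.

\begin{defn}
The curve $C$ is \emph{admissible} if no divisor $0<D\le M$ satisfies
one of the following conditions:
\begin{enumerate}
\item[(N1)] $|D|\ge4$ and $\kappa(D)\ge2$;
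\item[(N2)] $|D|=3$, $h(2D)\le2$ and $h(3D)\le4$;
\item[(N3)] $p=3$, $D=2E$ with $|E|=2$, $h(3E)\le2$ and $h(5E)\le5$;
\item[(N4)] $p=2$, $D\ge2E$ for some $E$ with $|E|=2$, and $\kappa(D)\ge1$.
\end{enumerate}
\end{defn}

By \eqref{hd} each of (N1), (N2), (N3) implies $\delta\ge5$, and (N4)
implies $\delta\ge4$.

\begin{theorem}\label{class}
In every characteristic, the parametrisation of $C$ is simple if and
only if $C$ is admissible. The admissible curves are those listed in
Section~\ref{seclist}.
\end{theorem}

For $k=\C$ the list is that of \cite{St}. The link between the
deformation problems is the following result, which holds for arbitrary
curves and in every characteristic.

\begin{theorem}\label{semi}
Let $C$ deform into $C'$ in any family, and mark the invariants of $C'$
with a prime. For every divisor $0<D'\le M'$ there is a divisor $0<D\le M$
with
\[
|D|\ge|D'|\quad\text{and}\quad\kappa(D)\ge\kappa'(D')\;.
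\]
\end{theorem}

\begin{cor}\label{lines}
Let $C$ deform, in any family, into a curve containing $d$ smooth
branches whose tangents span a space of dimension $n$. Then for some
$e\ge0$ the parametrisation of $C$ deforms into $d+e$ smooth branches
with general tangents in a space of dimension $n+e$.
\end{cor}

Finally, the partial normalisations cannot be omitted from Theorem~\ref{main}.

\begin{theorem}\label{wedge}
If $X$ is Gorenstein and strongly simple, then $X\vee L_n^n$ is simple
for all $n$. For $p\ne2$ and $n\ge1$ the curve $T_8\vee L_n^n$ is simple,
and its parametrisation is not.
\end{theorem}

\section{List of simple parametrisations}\label{seclist}
\subsection{Sporadic curves}
These are the curves with the invariants of Table~\ref{list}, for $p$ not
in the last column. Each conductor listed gives one type. There are 34
types for $p\ne2,3$, 30 for $p=3$ and 11 for $p=2$. Names are as in
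\cite{St}. In small characteristic a type can contain several
isomorphism classes.

\begin{table}[ht]
\caption{Sporadic curves}\label{list}
\footnotesize
\begin{tabular}{ccllll}
\toprule
$\kappa(M)$&$\delta$&$M$&$c$&name&$p\ne$\\
\midrule
2&4&$(3)$&$(6)$&$E_{12}(2)$&\\
&&$(2,1)$&$(4,2)$&$J_{2,1}(2)$&\\
&&$(1,1,1)$&$(2,2,2)$&$J_{2,0}(2)$&\\
\midrule
0&3&$c$&$(4)$, $(2,2)$&&\\
&4&$c$&$(4,1)$, $(2,2,1)$&&\\
&4&$c$&$(5)$, $(3,2)$&&2\\
\midrule
1&4&$(4)$&$(6)$, $(7)$, $(8)$&$(4,6,7,9)$, $W_8^*$, $W_8$&2\\
&&$(2,2)$&$(3,3)$, $(2,4)$&$Z_9(1)$, $A_2\vee A_4$&2\\
&&$(2,2)$&$(3,4)$, $(4,4)$&$T_7^*$, $T_7$&2\\
&&$(3,1)$&$(4,2)$&&\\
&&$(2,1,1)$&$(2,2,2)$&$A_2\vee A_3$&\\
\midrule
1&5&$(5)$&$(10)$&$(5,6,7,8)$&2, 3\\
&&$(4,1)$&$(7,1)$, $(8,1)$, $(7,2)$, $(8,2)$&&2\\
&&$(3,2)$&$(5,4)$&&2, 3\\
&&$(3,2)$&$(6,4)$&&2\\
&&$(2,2,1)$&$(3,4,1)$, $(4,4,1)$&&2\\
&&$(2,2,1)$&$(3,4,2)$, $(4,4,2)$&&2\\
\midrule
1&5&$(4)$&$(10)$&$Z_{10}$&2, 3\\
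&&$(2,2)$&$(5,5)$&$Z_9$&2, 3\\
&&$(2,2)$&$(4,6)$&$T_9$&2\\
&&$(3,1)$&$(7,3)$&$W_9$&\\
&&$(2,1,1)$&$(4,3,3)$&$T_8$&\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Infinite series}
We say that $C$ \emph{belongs to the series} if, after renumbering the
branches, $M=(m_1,1,\dots,1)$ with $m_1\le3$, and either $\kappa(M)=0$,
or $\kappa(M)=1$ and $P_1\ge m_1-1$. For $k=\C$ these are the curves
obtained in \cite{St} by deforming the parametrisations of
$A_k\vee L_n^n$, $D_k\vee L_n^n$ and $E_k\vee L_n^n$.

\section{Classification}
We first show that a curve which is not admissible deforms into curves
with moduli. Then we list the admissible curves and show that they have
no moduli.

\subsection{Some adjacencies}
\begin{prop}\label{nonsimple}
If $C$ is not admissible, then its parametrisation is not simple, and
some partial normalisation of $C$ is not simple.
\end{prop}
\begin{proof}
We work on the disjoint union of $r$ affine lines, where divisors can
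move, and replace $A$ by $A\cap\prod k[t_i]$. In each case we construct
an irreducible variety $S$ and a family $\cA$ of subalgebras
$\cA_s\subset\prod k[t_i]$ of constant finite codimension. One member
$\cA_{s_0}$ will contain $A$, and a non-constant rational function on
$S$ will be, up to finite ambiguity, an invariant of the singular point of
$\cA_s$.

This suffices. We may take $S$ affine. The family of curves
$\Spec\cA\to S$ shows that the singular point of $\cA_{s_0}$, a partial
normalisation of $C$, is not simple. Let $\cA'\subset\cA$ consist of the
elements whose value at $s_0$ lies in $A$. The map from $S\times\coprod\mathbb A^1$
to $\Spec\cA'$ is a family of parametrisations, with image $A$ for
$s=s_0$ and $\cA_s$ for $s\ne s_0$.

\emph{Case} (N1). More generally, let $\kappa(D)\ge j$ and $d=|D|>j$.
As in Mumford's construction \cite{Mu}, consider the algebras
\begin{equation}\label{ADU}
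A(D,U)=k+\{f\in\cO(-D)\mid f\bmod\cO(-2D)\in U\}\;,
\end{equation}
where $U\subset\cO(-D)/\cO(-2D)$ has codimension $j$. One of them contains
$A$. Let $S$ be the Grassmann bundle of all pairs $(D,U)$, with $D$
moving. For a general pair, $D$ is reduced and the curve has $d$ smooth
branches, with general tangents in the dual space of $U$. The curve
determines $U\subset k^d$ up to permuting and scaling the coordinates.
This leaves at least $j(d-j)-(d-1)$ moduli, a positive number for $j=2$
and $d\ge4$.

\emph{Case} (N4). Use \eqref{ADU} with $j=1$, moving $E$ and $D-2E$
independently. For a general member $E$ consists of two points outside
$D-2E$, and $D$ is the divisor $M$ of the curve. So the curve determines,
up to a scalar, the form $\eta\in\Omega(2D)/\Omega(D)$ defining $U$. At the
two points of $E$ write $\eta=(\alpha_it^{-4}+\beta_it^{-3})\,dt$. In
characteristic two a substitution $t\mapsto ut+vt^2+\cdots$ changes
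$(\alpha_i,\beta_i)$ into $(u^{-3}\alpha_i,u^{-2}\beta_i)$. Hence
$\beta_1^3\alpha_2^2/\beta_2^3\alpha_1^2$ is an invariant, up to inversion.

\emph{Cases} (N2) \emph{and} (N3). Put $E=D$ and $\nu=1$ in the first
case, and $\nu=2$ in the second. Consider triples $(E,\ell,\eta)$, where
$\ell=ky$ is a line in $\cO(-\nu E)/\cO(-(\nu+1)E)$ and
\[
\eta\in\Omega((2\nu+1)E)/\Omega(\nu E),\qquad\Res(y^2\eta)=0\;.
\]
The equation is linear in $\eta$. It is non-trivial unless
$y^2\in\cO(-(2\nu+1)E)$. This requires $E$ to be non-reduced and $\ell$
to be special, so it happens in codimension at least two. Therefore the
hypersurface of triples is irreducible. Let $V\subset\cO(-\nu E)$ be the
preimage of $\ell$, and let $S$ be the open set where $\eta$ does not
kill $V$. The space
\[
k+\{f\in V\mid\Res(f\eta)=0\}
\]
has codimension five. It is an algebra, because a product of two elements
of $V$ is a scalar multiple of $y^2$ modulo $\cO(-(2\nu+1)E)$.

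One of these algebras contains $A$. If $h((\nu+1)E)=2$, take $y\in\fm$.
By assumption $A+\cO(-(2\nu+1)E)$ has codimension at least five, while
$k+V$ has codimension four. So some $\eta$ kills $\fm$ but not $V$,
and it kills $y^2$. If $h((\nu+1)E)=1$, take any $\ell$ and any
$\eta\in\Omega((\nu+1)E)$ which does not kill $y$.

For a general triple $E$ is reduced, and $y$ and $\eta$ have exact
orders $\nu$ and $-(2\nu+1)$ at its points. The curve determines $\ell$,
and it determines $\eta$ modulo $\Omega((\nu+1)E)$ up to a scalar. For
$\nu=1$ the three residues of $y^2\eta$ are subject only to having sum
zero, and their ratio is an invariant up to permutation. For $\nu=2$
write $\eta=(\alpha_it^{-5}+\beta_it^{-4}+\cdots)\,dt$. In characteristic
three a substitution changes $(\alpha_i,\beta_i)$ into
$(u^{-4}\alpha_i,u^{-3}\beta_i)$. So
$\beta_1^4\alpha_2^3/\beta_2^4\alpha_1^3$ is an invariant, up to inversion.
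\end{proof}

The general curves in the cases (N1) and (N2) are the confining
singularities $L_{n+2}^n$ of \cite{St}. The other two cases are special
to small characteristic.

\subsection{The series}
\begin{lemma}\label{series}
A curve in the series has $\kappa(D)\le1$ for all $0<D\le M$, and it is
admissible. Any other curve has a divisor $0<D\le M$ with $\kappa(D)\ge2$
and $|D|\ge m-2$.
\end{lemma}
\begin{proof}
For a curve in the series the sum in \eqref{kappa} is at most one. If it
is one, then $0<d_1<m_1$, and $\iota(D)=0$ because $P_1\ge m_1-1$ when
$\kappa(M)=1$. This excludes (N1) and (N2). There is no $E$ of degree two with $2E\le M$, which
excludes (N3) and (N4).

Let $C$ be outside the series. If $\kappa(M)\ge2$, take $D=M$. Otherwise,
if $2E\le M$ for some $E$ of degree two, take $D=M-E$ and use
\eqref{kappa}. In the remaining case $\kappa(M)=1$ and $P_1\le m_1-2$, and
\eqref{drop} applies.
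\end{proof}

We use two known results, both valid in every characteristic.
First, a curve singularity has finite Cohen--Macaulay type if and only if
$m\le3$ and the $A$-module $(\fm\wl A+A)/A$ is cyclic
\cite{DR}, \cite[Chapter~4]{LW}. The second condition says that
$\kappa(M)\le1$. Such a curve has only finitely many overrings in $\wl A$,
since an overring is a module of rank one and is its own endomorphism
ring. Second, the singular plane curves of finite Cohen--Macaulay type are
the A-D-E curves, and there are finitely many of these for each value of
$\delta$ \cite{GK}.

\begin{prop}\label{finser}
The series contains only finitely many curves with given $\delta$.
\end{prop}
\begin{proof}
We first find a contraction $A'$ of finite Cohen--Macaulay type. If
$\kappa(M)=0$, take for $Z$ the first branch. Let $\kappa(M)=1$. If
$P_1\ge2$, take again the first branch. Otherwise $m_1\le2$, and we take
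two branches in the support of $P$, including the first if it is
singular. In both cases $Z$ has multiplicity at most three and carries a
part of $P$ of degree at least two. The remaining branches are smooth.
As $\eta_1$ is non-trivial on $Z$, their tangents are independent, so
they form a curve $\Lambda\cong L_n^n$.

Let $M_Z$ be the part of $M$ on $Z$, and let
$U\subset\cO(-M_Z)/\cO(-2M_Z)$ be the hyperplane killed by $\eta_1$. An
element of $U$, extended by zero on $\Lambda$, lifts to some $f\in\fm$.
As $f$ vanishes to second order on $\Lambda$, we can subtract an element of
$\fm^2$ to make it vanish on $\Lambda$. So the image of the ideal $I$
contains $U$. Moreover $U$ contains an element with divisor $M_Z$, for
otherwise it would be the image of some $\cO(-M_Z-q_i)$, and $P$ would
have degree one on $Z$. Hence $A'$ has multiplicity divisor $M_Z$ and
$\kappa(M_Z)\le1$, as required.

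Next we find a plane curve inside $A'$. Put $m'=|M_Z|$ and
$N=\max(2,\delta)$, and take $x\in A'$ with divisor $M_Z$. We have
$\wl{A'}=k[[x]][\theta]$ for some $\theta$, and $x^N\wl{A'}\subset A'$.
If $m'=3$, choose $y_0\in I$ independent of $x$ modulo $\cO(-2M_Z)$.
Otherwise put $y_0=0$. Let $y=y_0+ux^N\theta$ with $u\in k$. The determinant
of $1,y,\dots,y^{m'-1}$ with respect to $1,\theta,\dots,\theta^{m'-1}$ is a
polynomial in $u$ with leading coefficient $x^{Nm'(m'-1)/2}$. So for
general $u$ the plane curve $k[[x,y]]\subset A'$ has normalisation
$\wl{A'}$ and $\delta$-invariant at most $3N$. It satisfies
$\kappa(M_Z)\le1$, so it is smooth or one of finitely many A-D-E curves.

Both $A'$ and $\cO_Z$ are overrings of this plane curve. This leaves
finitely many possibilities for $W\subset Z$. The local ring
$\cO_W=\cO_Z/I$ has length at most three, because $x\in I$. It is not
$k[u,v]/(u,v)^2$, since the subalgebras of that ring would give infinitely
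many overrings. As $n\le\delta$, Lemma~\ref{glue} concludes the proof.
\end{proof}

\subsection{Sporadic curves}
\begin{prop}\label{spor}
The admissible curves outside the series are those of Table~\ref{list}.
\end{prop}
\begin{proof}
We first determine the curves outside the series for which (N1) and
(N2) fail. By Lemma~\ref{series} they have $m\le5$. A curve with $m\le3$
and $\kappa(M)\le1$ belongs to the series, because $|P|\ge2$. Also
$\kappa(M)\le m-1$. So $m\ge3$.

\emph{Multiplicity three.} Here $\kappa(M)=2$ and $h(2M)=2$. Condition
(N2) fails if and only if $h(3M)=5$. By Nakayama's lemma this means
$A=k+kx+\cO(-2M)$. These curves form the first block of the table.

For $m\ge4$ we need $\kappa(M)\le1$. If $\kappa(M)=0$, then
$\delta\le4$, so (N1) and (N2) fail. This gives the second block. From
now on $\kappa(M)=1$.

\emph{Multiplicity five.} By \eqref{drop}, (N1) fails if and only if
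$P_i\ge m_i-1$ for all $i$. Outside the series this leaves $M=(5)$,
$(4,1)$, $(3,2)$ and $(2,2,1)$. In the three cases
\[
\begin{array}{lll}
M=(5),&P=(4),&D=(3),\\
M=(3,2),&P_2=1,&D=(2,1),\\
M=(2,2,1),&P_1=P_2=1,&D=(1,1,1)
\end{array}
\]
we have $h(2D)\le2$ by \eqref{kappa}, and $h(3D)\le4$ because
$3D\ge M+P$. So (N2) holds. In all other cases $|P|\ge3$, so $\delta=5$ and
$c=M+P$ by Lemma~\ref{Ptwo}. These form the fourth block. For them
$\sum\lceil c_i/3\rceil\ge4$, so (N2) fails by \eqref{hd}.

\emph{Multiplicity four.} Condition (N1) fails. If $l=1$, then
$\delta=4$ and (N2) fails. This gives the third block. Let $l\ge2$, so
$|P|=2$. Outside the series there are five pairs $(M,P)$.

In three of them $P$ has full support. We can then choose $y,z\in\fm$
with the following classes modulo $\cO(-2M)$:
\[
\begin{array}{lllll}
M&P&y&z&3M+P\\[2pt]
(4)&(2)&t^6&t^7&(14)\\
(2,2)&(1,1)&(t_1^3,0)&(t_1^3,0)&(7,7)\\
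(3,1)&(1,1)&(t_1^4,0)&(t_1^5,0)&(10,4)
\end{array}
\]
A form with polar divisor $3M+P$ does not kill $yz$. So $l=2$ and
$c=2M+P$.

In the other two cases $M=2q_1+P$, with $P=(0,2)$ or $(0,1,1)$. Put
$D=M-q_1$. Then $h(2D)=2$ and $3D=2M+P-q_1$. If (N2) fails, then the
only forms in $\Omega(3D)/\Omega(M)$ which kill $\fm$ are the multiples of
$\eta_1$. Hence $\eta_2$ has polar divisor exactly $2M+P$. Choose
$x'\in\fm$ which, modulo $\cO(-2M)$, is zero on the first branch and
equals $x$ on the others. If $l\ge3$, then $x'\eta_3$ kills $\fm$, lies in
$\Omega(3D)$ and is independent of $\eta_1$. This is a contradiction,
so again $l=2$ and $c=2M+P$.

These five cases form the last block. They have $\delta=5$ and $|c|=10$,
so (N2) does fail by \eqref{hd}.

\emph{Small characteristic.} For a curve in the table, (N3) holds if and
only if $p=3$, $\delta=5$, and there is an $E$ of degree two with $2E\le M$, $c\le5E$
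and $h(3E)\le2$. The first two inequalities select the four types with
$c=(10)$, $(5,4)$ or $(5,5)$, and these satisfy the third.

For (N4) we need $2E\le M$, so $M$ is one of $(4)$, $(2,2)$, $(5)$, $(4,1)$,
$(3,2)$, $(2,2,1)$. If $\kappa(M)=1$, we can take $D=M$. If $\kappa(M)=0$,
then \eqref{kappa} shows that a suitable $D$ exists exactly for
$M=(5)$ and $M=(3,2)$.
\end{proof}

\begin{prop}\label{finspor}
There are only finitely many admissible curves outside the series.
\end{prop}
\begin{proof}
A curve in the first block is determined by $x$ modulo $\cO(-2M)$. On a
branch with $p\nmid m_i$ we can take $x=t_i^{m_i}$. At most one branch
remains, with $x=t^2+at^3$ and $p=2$, or with $x=t^3+at^4+bt^5$ and $p=3$.
In the last case $t\mapsto t+\ve t^2$ removes $b$ if $a\ne0$. The one
remaining coefficient can be scaled to $0$ or $1$. A curve in the second
block is determined by $M$.

In the other blocks put $\eta=\eta_l$, taken modulo $\Omega(M)$ and up to
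a scalar. For $l=1$ it determines $A$. For $l=2$ we have
\begin{equation}\label{ltwo}
\fm=\{f\in kx+\cO(-M-P)\mid\Res(f\eta)=0\}\;,
\end{equation}
and $x$ is a zero of the quadratic form $\Res(f^2\eta)$ on the plane
$\cO(-M)/\cO(-M-P)$. This form is non-zero if $p\ne2$ or if $P$ is
reduced, which covers all admissible cases. So $\eta$ determines $A$ up
to two choices.

On a branch with $c_i>m_i$ write
$\eta=\sum_{a=m_i}^{c_i-1}b_at^{-a-1}dt$. For $a\le c_i-2$ the substitution
$t\mapsto t+\ve t^{c_i-a}$ changes $b_a$ by $-a\ve b_{c_i-1}$ and fixes the
coefficients with larger index. So we can remove all non-leading terms
except those with
\[
m_i\le a\le c_i-2,\qquad p\mid a\;.
\]
For each entry of the table, and each $p$ allowed for it, there is at
most one such pair $(i,a)$. By scaling $\eta$ and the $t_i$ we make the
leading coefficients $1$, and the extra coefficient $0$ or $1$.
\end{proof}

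\section{Semicontinuity}
\subsection{Specialising divisors}
The first part of the next lemma is the usual argument for Teissier's
theorem on $\delta$-constant families, cf.\ \cite[II.2.6]{GLS}.

\begin{lemma}\label{spec}
Let $C$ deform into $C'$. There are a ring $A\subset B\subset\wl A$ and,
for each divisor $G$ on the normalisation of $C'$, an ideal
$I_G\subset B$ with the following properties.
\begin{enumerate}
\item[(i)] $\delta(C')\le\dim B/A$.
\item[(ii)] $\dim B/I_G=|G|$ and $\dim A/(A\cap I_G)\le h'(G)$.
\item[(iii)] If $G=2D'$ with $D'\le M'$, then $\fm^2\subset I_G$, and $I_G$
has even colength in each local factor of $B$.
\item[(iv)] If $\delta(C')=\delta(C)$, or if the family is a family of
parametrisations, then $B=\wl A$ and $I_G=\cO(-G_0)$, where $G\mapsto G_0$
is additive.
\end{enumerate}
\end{lemma}
\begin{proof}
Pull the family back to $R$, so that $\sigma$ becomes a section. After a
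finite extension of $R$, the normalisation of the generic fibre of $\cY$
is smooth and its points over $\sigma$ are rational. Let $\cB$ be the
normalisation of the semilocal ring of $\cY$ over $\sigma(0)$. Let
$\cA\subset\cB$ be the image of the local ring of $\cX$ at $\sigma(0)$,
and $\fp\subset\cA$ the ideal of the section.

The ring $\cB$ is normal of dimension two, so $\cB/s\cB$ has no embedded
points. At the generic points of the special fibre $\cY$ is smooth over
$R$, and normalisation changes nothing. Hence $\cB/s\cB$ is reduced, and
its completion $B$ lies between $A$ and $\wl A$. The image of $\cA$ in $B$
is dense in $A$, and the image of $\fp$ generates $\fm$.

The finite $\cA$-module $\cB/\cA$ reduces modulo $s$ to $B/A$. It is
$s$-adically separated and $R$ is complete, so it is generated over $R$
by $\dim B/A$ elements. Its rank is at least $\delta(C')$. This proves (i).

Let $J\subset\cB$ be the ideal of elements which vanish on $G$ in the
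generic fibre, and put $I_G=JB$. As $J$ contains a power of $\fp$, the
torsion-free $R$-modules $\cB/J$ and $\cA/(\cA\cap J)$ are finite. So they
are free, of ranks $|G|$ and $h'(G)$. Reduction modulo $s$ gives (ii).
The colength of $I_G$ in a local factor of $B$ is the degree of the part
of $G$ which specialises to that point. If $G\le2M'$, then
$\fp^2\subset J$. This proves (iii).

In the situation of (iv) we have $B=\wl A$, by (i) or by assumption. Then
$\cB$ is smooth over $R$. The closures of the points of $G$ are Cartier
divisors, and restriction to the special fibre is additive.
\end{proof}

\subsection{Rounding}
In general $B$ is singular, and the divisor of $I_{2D'}\wl A$ need not
be even. The following lemma deals with this.

\begin{lemma}\label{round}
Let $B$ be the local ring of a curve singularity and $I\subset B$ an
ideal of even colength $2d$. Write $I\wl B=\cO(-E)$. For one of the two
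divisors $D=\lfloor E/2\rfloor$ and $D=\lceil E/2\rceil$ we have
\[
\dim I/(I\cap\cO(-2D))\le|D|-d\;.
\]
\end{lemma}
\begin{proof}
A general $f\in I$ has divisor $E$, and $\dim B/fB=|E|$. Put
\[
\ve=\dim I/fB=|E|-2d\;.
\]
Let $Q$ be the sum of the points at which $E$ has an odd coefficient.
Then $|Q|\equiv\ve\pmod 2$.

If $|Q|\le\ve$, take $2D=E-Q$. The left hand side is zero, and
$|D|-d=(\ve-|Q|)/2\ge0$.

Otherwise $|Q|\ge\ve+2$, and we take $2D=E+Q$. The ideal $f\fm_B$ lies in
$\cO(-2D)$ and has colength $\ve+1$ in $I$. Now
$|D|-d=(\ve+|Q|)/2\ge\ve+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi} and Corollary \ref{lines}]
Take $B$ and $I=I_{2D'}$ from Lemma~\ref{spec}. Apply Lemma~\ref{round}
in each local factor of $B$, and let $D$ be the sum of the resulting
divisors. Then
\[
0\le\dim I/(I\cap\cO(-2D))\le|D|-|D'|\;.
\]
As $\fm^2\subset I$, the divisor of $I\wl A$ is at most $2M$, so $D\le M$.
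Finally
\[
h(2D)\le\dim A/(A\cap I)+\dim I/(I\cap\cO(-2D))\le h'(2D')+|D|-|D'|\;,
\]
which says that $\kappa(D)\ge\kappa'(D')$.

For the corollary let $D'$ be the sum of the points on the $d$ branches,
and use the family \eqref{ADU} with $j=d-n$.
\end{proof}

\subsection{Neighbours of admissible curves}
Call $C$ \emph{exceptional} if $p=2$ and $C$ is of type $T_8$ or $W_9$.

\begin{prop}\label{open}
Let an admissible curve $C$ deform into $C'$. If $C$ is exceptional,
assume that the family is a family of parametrisations. Then $C'$ is
admissible.
\end{prop}
\begin{proof}
Conditions (N1)--(N4), including the requirement $D\le M$, are upper
bounds for $h$ on sums of divisors of given degrees. So in the situation
of Lemma~\ref{spec}(iv) they pass from $C'$ to $C$, by part (ii). This
settles families of parametrisations, and the case $\delta(C')=\delta(C)$.

Let $\delta(C')<\delta(C)$. If $C$ is sporadic and not exceptional, the
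table gives $\delta(C')\le4$, and $\delta(C')\le3$ for $p=2$. So $C'$ is
admissible. If $C$ belongs to the series, then so does $C'$, by
Theorem~\ref{semi} and Lemma~\ref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The list follows from Lemma~\ref{series} and Proposition~\ref{spor}.
Admissibility is necessary by Proposition~\ref{nonsimple}. By
Propositions \ref{finser} and \ref{finspor} each admissible type contains
finitely many curves. So admissibility is sufficient, by
Proposition~\ref{open} and Lemma~\ref{reduce}.
\end{proof}

\section{Simple curves}
\subsection{The exceptional curves}
\begin{prop}\label{exc}
In characteristic two the curves of type $T_8$ and $W_9$ are not simple.
\end{prop}
\begin{proof}
In both cases $P$ consists of two distinct points. Let $B\subset\wl A$ be
the ring of functions which have the same value at these points. Then
$xB=kx+\cO(-M-P)$. The form $x^2\eta_2$ has only two simple poles, with
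opposite residues, so $\eta_2$ kills $x^2B$. By \eqref{ltwo}, $\fm$ is the
preimage of a hyperplane in $xB/x^2B$.

Multiply $x$ by a unit of $B$ and choose suitable coordinates. Then
$(B,x)$ is the completion of the member $s=\rho=0$ of the family
\[
\begin{array}{lll}
T_8\colon&B=k[u,v]/(uv-s^2)\times k[t],&x=(u+v,\,t^2),\\[2pt]
W_9\colon&B=k[u,v]/(uv-s^2),&x=u^3+\rho^2u+v.
\end{array}
\]
The spaces $B/xB$ and $xB/x^2B$ form vector bundles of rank four over the
parameter space. Letting the hyperplane vary as well, and adding the
constants to its preimage, we get a family of curves over an irreducible
base. For $s\ne0$ the ring $B$ is smooth, and in characteristic two
\[
u+v=(u+s)^2/u,\qquad u^3+\rho^2u+v=(u^2+\rho u+s)^2/u\;.
\]
So in general $x$ has divisor $2E$, with $E$ reduced of degree two. The
general member is therefore $A(2E,U)$ for a general hyperplane $U$. It has
a modulus, by case (N4) of Proposition~\ref{nonsimple}.
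\end{proof}

\subsection{Proof of Theorem \ref{main}}
Clearly (b) implies (a). Each of (a) and (c) implies that $C$ is
admissible, by Proposition~\ref{nonsimple}.

Conversely, let $C$ be admissible and not exceptional. It is strongly
simple by Propositions \ref{finser}, \ref{finspor} and \ref{open} and
Lemma~\ref{reduce}. Let $C_1$ be a partial normalisation. On divisors
supported on the branches of $C_1$, its Hilbert function is at least that of
$C$. So $C_1$ is admissible, and by Lemma~\ref{series} it belongs to the
series if $C$ does. If $C$ is sporadic and $p=2$, then $\delta(C_1)\le4$.
Hence $C_1$ is not exceptional, and it is simple by what we have just
shown.

The exceptional curves are covered by Theorem~\ref{class} and
Proposition~\ref{exc}. \qed

\subsection{Wedges with coordinate axes}
The idea is to compactify the axes and to blow them down in the whole
family. For resolutions of surface singularities this method is
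classical, cf.\ \cite{Wa}.

\begin{proof}[Proof of Theorem \ref{wedge}]
Consider the curves which have an admissible Gorenstein contraction
$A'$. This property depends only on the type. Indeed, if $Q$ is the sum
of the points on $n\ge1$ branches, these form an $L_n^n$ if and only if
$h(2Q)=n+1$. The contraction then has Hilbert function $h(D+NQ)-h(NQ)+1$, for
$D>0$ and $N\gg0$.

For given $\delta$ there are finitely many such curves. There are finitely
many $A'$ by Propositions \ref{finser} and \ref{finspor}. The maximal ideal
$I$ of $A'$ is an ideal of $\cO_Z$, so $\cO_Z\subset(A':I)$. As $A'$ is
Gorenstein, $(A':I)/A'$ has length one. So there are at most two choices
for $\cO_Z$, the scheme $W$ has length at most two, and Lemma~\ref{glue}
applies. By Lemma~\ref{reduce} it remains to show the following: if
$X\vee L_n^n$ deforms into $C'$ in a family of curves, then $C'$ has an
admissible Gorenstein contraction.

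Let $\wl X$ be a projective curve with $X$ as its only singularity and one
component for each branch. Let $Y_0$ be its wedge with $n$ projective
lines at that point. For a reduced projective curve, every formal
deformation of the singularities extends to the curve \cite{Ri}.
By Grothendieck's existence theorem we may therefore assume that the
given deformation over $R$ comes from a flat projective family $\cY$ with
special fibre $Y_0$. Let $H$ be a sum of sections, one through a smooth point of each
component of $\wl X$. The sequence
\[
0\to\cO_{\P^1}(-1)^{\oplus n}\to\cO_{Y_0}(jH)\to\cO_{\wl X}(jH)\to0
\]
shows that $\cO(jH)$ has the same cohomology on $Y_0$ as on $\wl X$. Replace
$H$ by a multiple, so that $H^1$ vanishes for all $j\ge1$. Then taking
sections commutes with base change, and
\[
\cY'=\Proj\bigoplus_{j\ge0}H^0(\cY,\cO(jH))
\]
is a flat projective deformation of $\wl X$. All points of its geometric
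generic fibre $Y'_K$ are Gorenstein. They are admissible by
Proposition~\ref{open}, since $X$ is admissible and not exceptional.

Write $Y_K=Z\cup\Lambda$, where $\Lambda$ is the union of the components
which do not meet $H$. As $\cO_\Lambda$ is a quotient of $\cO(H)$, we have
$H^1(\cO_\Lambda)=0$. So every point of $\Lambda$ has $\delta=r-1$, that
is, it is an $L_r^r$. The ring of functions on $Y_K\setminus H$ is the
coordinate ring of an affine part of $Y'_K$. It consists of the functions
on the affine curve $Z\setminus H$ which are constant on the scheme
$Z\cap\Lambda_\alpha$, for each connected component $\Lambda_\alpha$ of
$\Lambda$.

Let $\xi\in Y_K$ be the point with singularity $C'$. If $\xi\notin\Lambda$,
then $C'$ is a singularity of $Y_K'$. If $\xi\notin Z$, then $C'$ is an
$L_r^r$ and has a smooth contraction. Let $\xi\in Z\cap\Lambda_\alpha$. The
singularity of $Y'_K$ at the image of $\xi$ is the wedge of the
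contractions of $Y_K$ at the points of $Z\cap\Lambda_\alpha$. If $\xi$ is the
only such point, we are done. Otherwise we use that a Gorenstein wedge
is a node: a wedge of two curves has $\delta=\delta_1+\delta_2+1$ and
$|c|\le\max(2\delta_1,1)+\max(2\delta_2,1)$, so $|c|=2\delta$ forces
$\delta_1=\delta_2=0$. In this case the contraction of $C'$ is smooth.
This proves that $X\vee L_n^n$ is simple.

For $p\ne2$ the curve $T_8$ is Gorenstein and strongly simple. It has a
divisor with $\kappa=2$, and so has $T_8\vee L_n^n$. Hence the latter is not
in the series. For $n\ge1$ it has at least four branches, so it is not
sporadic either. By Theorem~\ref{class} its parametrisation is not simple.
\end{proof}

\end{document}
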